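\documentclass[aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Sharp fluctuation inequalities and a quantitative second law\\ for work by quantum projective measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the work done on an initially thermal system by $M$ projective measurements. Going beyond the Jarzynski equality, we prove an inequality between the characteristic functions of work after one and after $M$ measurements, and show that it is optimal for every $M$. It leads to a quantitative second law that holds at any temperature, in any finite dimension and without time-reversal symmetry. If the work, or the change of another conserved quantity, has relative fluctuation $\epsilon$, then for large $M$ the entropy production is at least of order $1/(M\epsilon^2)$ when one observable is measured periodically, and $1/(M^2\epsilon^2)$ when the observables are arbitrary. Both powers of $M$ are optimal for this class of quantities, and we find the optimal constants at high temperature. For a single measurement we obtain the exact bound at all temperatures. At large entropy production it is exponentially stronger than the best bound implied by the detailed fluctuation theorem.
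\end{abstract}

\maketitle

A projective measurement of an observable that does not commute with the Hamiltonian changes the energy of the measured system. Landau and Lifshitz suggested that the irreversibility of measurement underlies the second law of thermodynamics~\cite{landau}. Yi and Kim examined this idea for a thermal system on which one observable is measured $M$ times~\cite{yikim}. They showed that the energy change $W$ obeys the Jarzynski equality~\cite{jarzynski,campisi}, and hence that
\begin{equation}\label{JE}
\langle e^{-\beta W}\rangle=1,\qquad \sigma\equiv\beta\langle W\rangle\ge 0 .
\end{equation}
Here $\beta$ is the inverse temperature, and $k_B\sigma$ is the entropy gained by the reservoir when the system returns to equilibrium. Equation~(\ref{JE}) has since been extended to random waiting times~\cite{review} and tested experimentally~\cite{nv}. It also holds for every unital channel~\cite{unital}, including every unitary drive. It therefore expresses nothing specific to measurement, and it does not depend on $M$.

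In this paper, we derive restrictions on the work that are specific to measurement. For the protocol of Ref.~\cite{yikim} we prove the fluctuation inequality~(\ref{main}), and for arbitrary observables its counterpart~(\ref{tear}). We show that neither can be improved. From them we obtain the second law~(\ref{second}), which replaces the zero in Eq.~(\ref{JE}) by an explicit positive bound, and we determine its optimal dependence on $M$ in Eqs.~(\ref{highT}) and (\ref{twosided}). We then solve the case of one measurement exactly, Eq.~(\ref{single}), which also covers the Zeno and equal-probability limits. A spin model illustrates the results.

It is useful to recall how $\sigma\ge0$ has been strengthened so far. Thermodynamic uncertainty relations~\cite{barato} bound $\sigma$ by the relative fluctuation $\epsilon=\sqrt{\Var J}/|\langle J\rangle|$ of a transferred quantity $J$. If the detailed fluctuation theorem $P(W,J)=e^{\beta W}P(-W,-J)$ holds, then
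\begin{equation}\label{timp}
\sigma\ge 2t'\artanh t',\qquad t'=(1+\epsilon^2)^{-1/2},
\end{equation}
and this is the best bound that follows from that symmetry~\cite{timpanaro}. Versions for general fluctuation theorems involve a backward experiment or higher moments of the entropy production~\cite{backward}. Bounds on the forward process alone without time-reversal symmetry are known in other settings, such as ballistic transport~\cite{ballistic} and linear response~\cite{linear}.

The Jarzynski equality by itself gives no bound of this kind. Let $W$ equal $w>0$ with probability $1-\eta$, and otherwise take the negative value required by Eq.~(\ref{JE}). That value grows only as $\ln\eta$. For $\eta\to0$ we thus have $\epsilon\to0$ and $\sigma\to\beta w$, which may be arbitrarily small. The question is whether a finite number of measurements can deliver such precise work at so small a cost. We will show that it cannot.

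We consider a system of finite dimension $D$ with a constant Hamiltonian $H$, and set $\hbar=1$. It is prepared in the state $\rho=e^{-\beta H}/Z$ and then isolated. A measurement with orthogonal projectors $\Pi_\alpha$ of any rank, summed over its outcomes, and the free evolution for a time $\tau$ act as
\begin{equation}
\Phi X=\sum_\alpha\Pi_\alpha X\Pi_\alpha,\qquad
\mathcal{U}X=e^{-iH\tau}Xe^{iH\tau}.
\end{equation}
The \emph{repeated protocol} of Ref.~\cite{yikim} is the map $\mathcal{K}=(\Phi\mathcal{U})^M$. In the \emph{general protocol} the $M$ observables and their times are arbitrary but fixed in advance. Taking the projectors in the Heisenberg picture, we then have $\mathcal{K}=\Phi_M\cdots\Phi_1$.

Let $B$ be any observable commuting with $H$, and let $P_i$ be their joint eigenprojectors, with eigenvalues $E_i$ and $B_i$. Measuring both before and after the protocol gives
\begin{equation}
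W=E_j-E_i,\qquad J=B_j-B_i
\end{equation}
with probability $\Tr[P_j\mathcal{K}(P_i\rho)]$. The choice $B=H$ gives $J=W$ and the work distribution of Ref.~\cite{yikim}. Equation~(\ref{JE}) follows because $\mathcal{K}$ preserves the identity.

We use a further property. With respect to the inner product $(X,Y)=\Tr X^\dagger Y$, the map $\Phi$ is an orthogonal projection and $\mathcal{U}$ is unitary. For real $u$ let $X=\rho^{1/2}e^{-iuB}$, so that $\|X\|=1$ and $\mathcal{U}X=X$. Summing over $i$ and $j$ gives
\begin{equation}\label{zdef}
z_M\equiv\langle e^{-\beta W/2+iuJ}\rangle=(X,\mathcal{K}X).
\end{equation}
For $B=H$ this is the characteristic function $G(u)=\langle e^{iuW}\rangle$ evaluated at $u+i\beta/2$. The Jarzynski equality fixes $G$ at the single point $i\beta$, whereas we shall constrain it on this whole line.

For the repeated protocol, define
\begin{equation}
Y_m=(\Phi\mathcal{U})^mX,\qquad R_m=(1-\Phi)\mathcal{U}Y_{m-1}.
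\end{equation}
Then $Y_1=\Phi X$, $z_1=\|Y_1\|^2\in[0,1]$ and $\|R_1\|^2=1-z_1$. The decomposition $\mathcal{U}Y_{m-1}=Y_m+R_m$ is orthogonal and $X$ is invariant under $\mathcal{U}$. Therefore
\begin{align}
\|R_m\|^2&=\|Y_{m-1}\|^2-\|Y_m\|^2,\\
z_{m-1}-z_m&=(X,R_m)=(R_1,R_m).
\end{align}
We sum the second line over $m=2,\dots,M$ and apply the Cauchy--Schwarz inequality:
\begin{equation}
|z_1-z_M|^2\le(M-1)(1-z_1)\left(z_1-\|Y_M\|^2\right).
\end{equation}
Moreover $z_M=(Y_1,Y_M)$, so that $|z_M|^2\le z_1\|Y_M\|^2\le z_1^2$. Eliminating $\|Y_M\|$, we find for every real $u$
\begin{equation}\label{main}
z_1|z_1-z_M|^2\le(M-1)(1-z_1)\left(z_1^2-|z_M|^2\right).
\end{equation}
The statistics of one measurement thus limit those of $M$ measurements, whatever the waiting time. For $M\ge2$, completing the square shows that Eq.~(\ref{main}) describes a disk,
\begin{equation}\label{disk}
\begin{gathered}
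|z_M-(1-\chi)z_1|\le\chi z_1,\\
\chi=\frac{(M-1)(1-z_1)}{(M-1)(1-z_1)+z_1}.
\end{gathered}
\end{equation}

We can also eliminate $z_1$. Let $k=(1+\sqrt{2M-1})/2$, so that $4k(k-1)=2(M-1)$. Equation~(\ref{main}) and $z_1+|z_M|\le2z_1$ give
\begin{align*}
|z_1-z_M|&\le\sqrt{2(M-1)(1-z_1)(z_1-|z_M|)}\\
&\le(k-1)(1-z_1)+k(z_1-|z_M|).
\end{align*}
Adding $1-z_1$ and using the triangle inequality, we obtain
\begin{equation}\label{stolz}
|1-z_M|\le k\,(1-|z_M|).
\end{equation}

For the general protocol let $M\ge2$, $n=M+1$ and $z_M=|z_M|e^{i\vartheta}\neq0$ with $0\le\vartheta<2\pi$. Define $Y_m=\Phi_m\cdots\Phi_1X$ and the unit vectors $v_m=e^{-im\vartheta/n}Y_m/\|Y_m\|$ for $m=0,\dots,M$, and set $v_n=v_0$. Since $(Y_m,Y_{m-1})=\|Y_m\|^2$, the $n$ overlaps $(v_m,v_{m-1})$ all have phase $\vartheta/n$, and their product is $z_M$. Their arithmetic mean is the expectation value of a cyclic shift in the unit vector $(v_0,\dots,v_M)/\sqrt n$. The eigenvalues $\lambda$ of this unitary are $n$th roots of unity and satisfy $\re(e^{-i\pi/n}\lambda)\le\cos(\pi/n)$, so the mean does too. As the geometric mean of the moduli is at most their arithmetic mean,
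\begin{equation}\label{tear}
|z_M|^{1/n}\cos\frac{\pi-\vartheta}{n}\le\cos\frac{\pi}{n}.
\end{equation}
Using $\ln\cos x-\ln\cos x'\ge(x'^2-x^2)/2$ for $|x|\le x'<\pi/2$, we deduce
\begin{equation}\label{expo}
|z_M|\le e^{-\pi f(\vartheta)/n},\qquad
f(\vartheta)=\frac{\vartheta(2\pi-\vartheta)}{2\pi}.
\end{equation}

Note that the region~(\ref{tear}) is known as the union of the numerical ranges of products of projections~\cite{swartworth} and as the range of Bargmann invariants~\cite{bargmann}. The argument just given follows Ref.~\cite{bargmann}. What we add there is the link~(\ref{zdef}) to work statistics and the physical realization below. We are not aware of an earlier form of Eq.~(\ref{main}).

Note also that Ref.~\cite{arrow} obtained $P(W)=e^{\beta W}P(-W)$ for the repeated protocol, which would make $z_M$ real for $B=H$. That derivation uses the symmetry of $|\langle\alpha|e^{-iH\tau}|\alpha'\rangle|^2$ in the measured states $\alpha$ and $\alpha'$. This holds under time-reversal invariance but not in general. For three levels it fails at order $\tau^3$ if $\im(H_{12}H_{23}H_{31})\ne0$. We do not assume it.

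We now show that both inequalities are optimal. Precisely, for any $\beta>0$ and $M\ge2$, every pair $(z_1,z_M)$ with $0\le z_1\le1$ allowed by Eq.~(\ref{disk}) is a limit of values attained by repeated protocols. Every $z_M$ allowed by Eq.~(\ref{tear}) is a limit of values attained by general protocols. In both cases we may take $B=H$ and nondegenerate observables, while the system, the protocol and $u$ vary.

We first give abstract models, consisting of a unit vector $x$, orthogonal projections and a unitary that fixes $x$. For Eq.~(\ref{disk}) take an orthonormal basis $e_0,\dots,e_{M-1}$ and set
\begin{align*}
x&=\sqrt{1-z_1}\,e_0+\sqrt{\frac{z_1}{M-1}}\,\sum_{j\ge1}e_j,\\
v&=\sqrt{1-\chi}\,e_0-\sqrt{\chi}\,e_{M-1}.
\end{align*}
These are orthogonal unit vectors. Let $S$ fix $e_0$ and permute the other basis vectors cyclically, and choose
\begin{equation}
\Phi=1-e_0e_0^\dagger,\qquad
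\mathcal{U}=S\left[1+(e^{i\gamma}-1)vv^\dagger\right].
\end{equation}
Then $\mathcal{U}x=x$ and $\|\Phi x\|^2=z_1$. The operator $\Phi\mathcal{U}\Phi$ is a cyclic shift of length $M-1$ in which one link carries the weight $1-\chi+\chi e^{i\gamma}$. Its $(M-1)$th power is this weight times $\Phi$. Hence
\begin{equation}\label{circle}
z_M=z_1(1-\chi+\chi e^{i\gamma}),
\end{equation}
which traces the boundary of the disk.

For Eq.~(\ref{tear}) let $\omega=e^{2\pi i/n}$ and $x=(\sqrt{1-s},\sqrt s)$, and let $\Phi_m$ project onto $(\sqrt{1-s},\sqrt s\,\omega^{-m})$. Then
\begin{equation}\label{edge}
z_M=(1-s+s\omega)^n,\qquad 0\le s\le1,
\end{equation}
which again traces the boundary. In both cases direct sums of two models give convex combinations, and hence all interior points.

An abstract model of dimension $d$ is turned into a measured system in three steps.

(i) Choose an eigenbasis of the unitary, with eigenvalues $e^{i\gamma_j}$ and with $x$ as its first vector. Represent a vector $c$ by $\ell_c=\sum_jc_j\xi_j$, where $\xi_1,\dots,\xi_d$ are independent standard complex Gaussian variables. This is the usual Gaussian isometry~\cite{janson}. The vector $x$ becomes $\xi_1$. The unitary becomes $F\mapsto F\circ T$, where $T$ multiplies $\xi_j$ by $e^{i\gamma_j}$ and fixes $\xi_1$. Orthogonal vectors give independent variables, so a projection becomes the conditional expectation given the $\ell_c$ with $c$ in its range.

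(ii) Replace each conditional expectation by the average over the cells of a finite partition of its conditioning variables into boxes. By martingale convergence, the errors in the overlaps $(F,\mathcal{K}F')$ with $F,F'\in\{\xi_1,\xi_1^*\}$ vanish under refinement. For fixed partitions, these overlaps depend continuously on finitely many numbers. These are the probabilities of the cells, the integrals of $\xi_1$ over them, and the probabilities of intersections of two cells, one of them rotated by $T$ in the repeated case.

Now restrict each $\xi_j$ to $q^2$ equally likely points, with $q$ equally spaced phases and $q$ moduli at the quantiles $(l-\frac12)/q$ of $|\xi_j|$. Round each $\gamma_j$ to a multiple of $2\pi/q$. As $q\to\infty$ the distribution converges weakly together with its second moments. The cell boundaries have measure zero, so all the above numbers converge. The map $T$ has become a permutation of a finite set.

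(iii) Take the points of this set as an orthonormal basis, and identify functions with diagonal operators, using the normalized trace. Measure in the basis obtained by a discrete Fourier transform within each cell. On a diagonal operator this measurement gives exactly the cell average. Write the permutation matrix that implements $F\mapsto F\circ T$ as $e^{-iA}$, where $A$ is a Hermitian function of that matrix, and put
\begin{equation}\label{embed}
H=H_0(\xi_1)+A/\tau .
\end{equation}
For the general protocol $A=0$. The two terms commute, so $\mathcal{U}F=F\circ T$ on diagonal operators for every $\tau$, while $H\to H_0$ as $\tau\to\infty$. Finally, choose $H_0$ within $2\pi/u$ of $-(2/\beta)\ln|\xi_1|$ such that $e^{-iuH_0}=\xi_1/|\xi_1|$. Letting first $\tau$ and then $u$ grow gives $\rho^{1/2}e^{-iuH}\to\xi_1$ up to normalization. This proves optimality.

We turn to the second law. The idea is that small dissipation and high precision together would put $z_M$ near a point of the unit circle other than $1$, which Eqs.~(\ref{stolz}) and (\ref{expo}) forbid. Assume $\langle J\rangle\ne0$. For $\theta\in[0,2\pi]$ set $u=\theta/\langle J\rangle$, $y=uJ-\theta$ and $r=e^{-\beta W/2}$. Then $\langle y\rangle=0$ and $\langle y^2\rangle=\theta^2\epsilon^2$. Equation~(\ref{JE}) and $r\ge1-\beta W/2$ give
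\begin{equation}
\langle(r-1)^2\rangle=2\langle1-r\rangle\le\sigma .
\end{equation}
In the identity
\begin{align*}
e^{-i\theta}z_M-1={}&\langle e^{iy}-1-iy\rangle+\langle r-1\rangle\\
&+\langle(r-1)(e^{iy}-1)\rangle
\end{align*}
the three terms have moduli at most $\theta^2\epsilon^2/2$, $\sigma/2$ and $\theta\epsilon\sqrt\sigma$. Therefore
\begin{equation}\label{near}
\delta\equiv|z_M-e^{i\theta}|\le\tfrac12\left(\sqrt\sigma+\theta\epsilon\right)^2 .
\end{equation}

On the other hand, we claim that $f(\theta)\le\kappa\delta$ with
\begin{equation}\label{kappa}
\kappa=\begin{cases}
(3+\sqrt{2M-1})/2&\text{(repeated)},\\
\pi+(M+1)/\pi&\text{(general)}.
\end{cases}
\end{equation}
In the repeated case, Eq.~(\ref{stolz}) and $1-|z_M|\le\delta$ give $2\sin(\theta/2)=|1-e^{i\theta}|\le(1+k)\delta$. For $\theta\le\pi$ we have $2\sin(\theta/2)\ge\theta-\theta^3/24\ge f(\theta)$, and $\theta>\pi$ follows by symmetry. This also covers the general protocol with $M=1$.

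In the general case with $M\ge2$ we may assume $\delta<1$, since $f\le\pi/2$. Equation~(\ref{expo}) and $1-e^{-s}\ge s/(1+s)$ give $f(\vartheta)\le(n/\pi+\pi/2)\delta$. The angle between $z_M$ and $e^{i\theta}$ is at most $\arcsin\delta\le\pi\delta/2$. The periodic extension of $f$ has Lipschitz constant one, so $f(\theta)\le f(\vartheta)+\pi\delta/2$, which proves the claim.

Combining the claim with Eq.~(\ref{near}) yields $\theta(2\pi-\theta)\le\pi\kappa(\sqrt\sigma+\theta\epsilon)^2$. This holds for all real $\theta$, because the left side is negative outside $[0,2\pi]$. The discriminant of this quadratic inequality is therefore nonpositive, which means $\sigma/\pi+2\epsilon\sqrt\sigma\ge1/\kappa$. Solving for $\sigma$, we arrive at
\begin{equation}\label{second}
\sigma\ge\pi^2\left(\sqrt{\epsilon^2+\frac1{\pi\kappa}}-\epsilon\right)^{2}
\ge\frac{1}{4\kappa^2\epsilon^2+2\kappa/\pi}.
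\end{equation}
With $J=W$, this bounds the heat released to the reservoir by the precision of the work and the number of measurements alone. No property of the Hamiltonian or of the observables enters.

At high temperature we can find the best constants, and these show that Eq.~(\ref{second}) has the right dependence on $M$. For $M\ge2$, the number $1-z_M$ lies in a sector,
\begin{equation}\label{sector}
|\arg(1-z_M)|\le\pi/2-\varphi,
\end{equation}
where $\sin\varphi=\sqrt{2M-1}/M$ for the repeated protocol and $\varphi=\pi/(M+1)$ for the general one. In the first case, Eq.~(\ref{disk}) places $1-z_M$ in a disk of radius $\chi z_1$ centered at $1-z_1+\chi z_1$. The ratio of these two numbers is at most $(M-1)/M=\cos\varphi$, because $\chi z_1\le(M-1)(1-z_1)$. In the second case, adjoin a direction fixed by all the projections. This shows that Eq.~(\ref{tear}) also holds for $1-s(1-z_M)$ with $0<s\le1$, and the first order in $s$ gives Eq.~(\ref{sector}).

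Define $L_{BH}=\Tr[B(1-\mathcal{K})H]/D$, and likewise $L_{HB}$, $L_{HH}$ and $L_{BB}$. All four are real. To leading order in $\beta$,
\begin{equation}
\langle J\rangle=\beta L_{BH},\quad
\sigma=\beta^2L_{HH},\quad
\Var J=2L_{BB}.
\end{equation}
The derivation of Eq.~(\ref{sector}) used only $\|X\|=1$ and $\mathcal{U}X=X$. We may thus apply it to $X\propto H+i\lambda e^{-i\varphi}B$ with real $\lambda$. In the resulting condition $\re[e^{i\varphi}(X,(1-\mathcal{K})X)]\ge0$ the coefficient $L_{HB}$ drops out, leaving
\begin{equation}
L_{HH}+2\lambda L_{BH}\sin\varphi+\lambda^2L_{BB}\ge0 .
\end{equation}
For $L_{BH}\ne0$, the discriminant gives
\begin{equation}\label{highT}
\lim_{\beta\to0}\sigma\epsilon^2=\frac{2L_{HH}L_{BB}}{L_{BH}^2}\ge2\sin^2\varphi .
\end{equation}
The constant is $2(2M-1)/M^2$ for the repeated protocol and $2\sin^2[\pi/(M+1)]$ for the general one. This passage from a bounded asymmetry of response coefficients to an uncertainty relation is taken from transport theory~\cite{linear}, where the number of terminals plays the role of $M+1$~\cite{terminals}.

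Both constants are optimal. In Eq.~(\ref{embed}) choose $H_0=\re\xi_1$ and $B=\re(e^{i\psi}\xi_1)$, where $\psi=\arg(1-z_M)$ refers to the abstract model. In the Gaussian limit, the averages of $\xi_1^*(1-\mathcal{K})\xi_1$ and $\xi_1(1-\mathcal{K})\xi_1$ are $1-z_M$ and $0$. Hence $L_{HH}=L_{BB}=\re(1-z_M)/2$ and $L_{BH}=|1-z_M|/2$, so the limit in Eq.~(\ref{highT}) tends to $2\cos^2\psi$. As $z_1\to1$, Eq.~(\ref{circle}) gives $1-z_M\propto M-(M-1)e^{i\gamma}$, whose argument reaches the edge of the sector for a suitable $\gamma$. As $s\to0$, Eq.~(\ref{edge}) gives $1-z_M\propto1-\omega$, which lies on the edge as well.

Now let $\sigma_{\min}(M,\epsilon)$ be the infimum of $\sigma$ over all systems, protocols and conserved $B$ with relative fluctuation at most $\epsilon$. Take $N$ independent copies of one of the above systems and measure them simultaneously. This is again a protocol with $M$ measurements, in which $\sigma$ is multiplied by $N$ and $\epsilon^2$ is divided by $N$. Letting $N\to\infty$ and $\beta\to0$ at fixed $\epsilon$, and using Eq.~(\ref{second}), we find
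\begin{equation}\label{twosided}
\frac{1}{4\kappa^2\epsilon^2+2\kappa/\pi}
\le\sigma_{\min}(M,\epsilon)\le\frac{2\sin^2\varphi}{\epsilon^2}.
\end{equation}
Rescaling $H$ and the times shows that the same holds at any fixed temperature. For both protocols $\kappa\sin\varphi\to1$ as $M\to\infty$, so the ratio of the two bounds tends to $8$. The least entropy production therefore scales as $1/(M\epsilon^2)$ for one periodically measured observable, and as $1/(M^2\epsilon^2)$ when the observable may change.

Let us next consider the two limits discussed in Ref.~\cite{yikim}. In the Zeno limit, $\tau\to0$ at fixed $M$, the protocol reduces to one measurement. If instead many measurements drive every state to the state of equal probability, the final values of $H$ and $B$ become independent of the initial ones. The statistics are then those of one measurement in a basis unbiased with respect to a joint eigenbasis of $H$ and $B$. Both limits are thus governed by $\mathcal{K}=\Phi$, which we can treat exactly.

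Put $b=B-\Phi B$. This operator is orthogonal to every operator commuting with all the $\Pi_\alpha$. Hence $\langle J\rangle=-\Tr\rho b$ and $\Tr(\Phi\rho)b=0$. Using also $[B,\rho]=0$, we find
\begin{align}
\langle J^2\rangle&=\Tr(\Phi\rho)B^2-2\Tr(\Phi B)B\rho+\Tr\rho B^2\nonumber\\
&=\Tr(\Phi\rho)b^2+\Tr\rho b^2 .\label{varid}
\end{align}
Let $p$ and $p'$ be the distributions of the observable $b$ in the states $\rho$ and $\Phi\rho$. Their means differ by $\langle J\rangle$, and by Eq.~(\ref{varid}) their variances add up to $\Var J$. Since $\Tr(\rho-\Phi\rho)\ln\Phi\rho=0$, monotonicity of the relative entropy gives
\begin{align*}
\sigma&=\Tr(\rho-\Phi\rho)(\ln\rho-\ln\Phi\rho)\\
&\ge\sum(p-p')\ln(p/p').
\end{align*}

The remaining step is a known bound on the symmetric relative entropy~\cite{salazar}, which we include for completeness. With $\mu=(p+p')/2$ and $s=(p-p')/(p+p')$, the last sum equals $4\sum\mu\,s\artanh s$. The function $s\artanh s$ is convex and increasing in $s^2$, so the sum is at least $4\bar s\artanh\bar s$, where $\bar s^2=\sum\mu s^2$. The Cauchy--Schwarz inequality gives
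\begin{equation*}
\langle J\rangle^2\le4\bar s^2\,\mathrm{Var}_\mu\,b
=\bar s^2\left(2\Var J+\langle J\rangle^2\right).
\end{equation*}
We conclude that for one measurement, at any temperature,
\begin{equation}\label{single}
\sigma\ge4t\artanh t,\qquad t=(1+2\epsilon^2)^{-1/2}.
\end{equation}

The work itself attains this bound for every rational $t\in(0,1)$. Take two levels $0$ and $w$ with degeneracies in the ratio $(1-t):(1+t)$, choose $\beta w=4\artanh t$, and measure in an unbiased basis. The upper level is occupied with probability $(1-t)/2$ before the measurement and, independently, with probability $(1+t)/2$ after it. Then $\langle W\rangle=wt$ and $\Var W=w^2(1-t^2)/2$, which gives equality. For large $\sigma$, Eq.~(\ref{timp}) allows $\epsilon^2\simeq4e^{-\sigma}$, whereas the true minimum is $\epsilon^2\simeq2e^{-\sigma/2}$. Very precise work by one measurement thus costs twice the entropy that the detailed fluctuation theorem requires.

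We now illustrate the fluctuation inequalities with the spin-$1/2$ model of Ref.~\cite{yikim}. Its energies are $\pm E$, and we denote by $g$ the squared sine of the angle between the field and the measured axis. The characteristic function computed there gives
\begin{align}
1-z_M&=\frac{1-\Lambda_M}{2}\left[1-\frac{\cos 2uE}{\cosh\beta E}\right],\\
\Lambda_M&=(1-g)\left[1-2g\sin^2E\tau\right]^{M-1}.\nonumber
\end{align}
For $g\to0$, the ratio $(1-z_M)/(1-z_1)$ tends to $1+2(M-1)\sin^2E\tau$. As $\tau$ varies it sweeps the interval $[1,2M-1]$, which is the whole real range permitted by Eq.~(\ref{disk}) in this limit.

By contrast, a unitary spin flip corresponds to $\Lambda_M=-1$. Its work distribution obeys both Eq.~(\ref{JE}) and the detailed fluctuation theorem, and at $u=\pi/2E$ it has $z_M=-1/\cosh\beta E$. Suppose that measurements on some system, of any dimension, reproduce this distribution at the same temperature. Equations~(\ref{stolz}) and (\ref{expo}) then require
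\begin{align}
M&\ge1+\frac{2\cosh^2(\beta E/2)}{\sinh^4(\beta E/2)}&&\text{(repeated)},\\
M&\ge\frac{\pi^2}{(\beta E)^2}-1&&\text{(general)}.\nonumber
\end{align}
For $\beta E=0.1$ these bounds exceed $3\times10^5$ and $980$, respectively. Measurements are known to imitate unitary motion as $M\to\infty$~\cite{aharonov}. Our inequalities give a lower bound on their number from the work statistics alone.

Testing Eqs.~(\ref{main}) and (\ref{second}) requires only the work histograms after one and after $M$ measurements, of the kind recorded with nitrogen-vacancy centers~\cite{nv}. The quantity averaged in $z_M$ has mean squared modulus one by Eq.~(\ref{JE}), so $N$ runs determine $z_M$ with a root-mean-square error of at most $N^{-1/2}$. Two questions remain open for $M\ge2$. One is the exact function $\sigma_{\min}(M,\epsilon)$ between the bounds~(\ref{twosided}). The other is whether the dependence on $M$ in Eq.~(\ref{second}) can be improved in the special case $J=W$, since the systems that establish its optimality use $B\ne H$.

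\begin{thebibliography}{99}
\bibitem{landau} L. D. Landau and E. M. Lifshitz, \emph{Statistical Physics} (Pergamon, Oxford, 1978).
\bibitem{yikim} J. Yi and Y. W. Kim, Phys. Rev. E \textbf{88}, 032105 (2013); arXiv:1211.4395.
\bibitem{jarzynski} C. Jarzynski, Phys. Rev. Lett. \textbf{78}, 2690 (1997).
\bibitem{campisi} M. Campisi, P. Talkner, and P. H\"anggi, Phys. Rev. E \textbf{83}, 041114 (2011).
\bibitem{review} S. Gherardini, L. Buffoni, G. Giachetti, A. Trombettoni, and S. Ruffo, arXiv:2202.02593, and references therein. There $W$ is called heat.
\bibitem{nv} S. Hern\'andez-G\'omez \emph{et al.}, Phys. Rev. Research \textbf{2}, 023327 (2020).
\bibitem{unital} A. E. Rastegin, J. Stat. Mech. P06016 (2013); T. Albash, D. A. Lidar, M. Marvian, and P. Zanardi, Phys. Rev. E \textbf{88}, 032146 (2013).
\bibitem{barato} A. C. Barato and U. Seifert, Phys. Rev. Lett. \textbf{114}, 158101 (2015).
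\bibitem{timpanaro} A. M. Timpanaro, G. Guarnieri, J. Goold, and G. T. Landi, Phys. Rev. Lett. \textbf{123}, 090604 (2019).
\bibitem{backward} K. Proesmans and J. M. Horowitz, arXiv:1902.07008; P. P. Potts and P. Samuelsson, arXiv:1904.04913; A. M. Timpanaro, arXiv:2407.10390.
\bibitem{ballistic} K. Brandner, T. Hanazato, and K. Saito, Phys. Rev. Lett. \textbf{120}, 090601 (2018).
\bibitem{linear} K. Macieszczak, K. Brandner, and J. P. Garrahan, Phys. Rev. Lett. \textbf{121}, 130601 (2018).
\bibitem{swartworth} W. Swartworth, D. Needell, R. Ward, M. Kong, and H. Jeong, \emph{Nearly optimal bounds for cyclic forgetting}, Adv. Neural Inf. Process. Syst. \textbf{36} (2023).
\bibitem{bargmann} J. Xu, arXiv:2506.13266; S. S. Pratapsi, J. Gouveia, L. Novo, and E. F. Galv\~ao, arXiv:2506.17132; L. Zhang and B. Xie, arXiv:2601.01858.
\bibitem{arrow} J. Yi and B. J. Kim, arXiv:1307.4546.
\bibitem{janson} S. Janson, \emph{Gaussian Hilbert Spaces} (Cambridge University Press, Cambridge, 1997).
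\bibitem{terminals} K. Brandner and U. Seifert, New J. Phys. \textbf{15}, 105003 (2013).
\bibitem{salazar} D. S. P. Salazar, arXiv:2309.09990.
\bibitem{aharonov} Y. Aharonov and M. Vardi, Phys. Rev. D \textbf{21}, 2235 (1980).
\end{thebibliography}

\end{document}
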